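\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fn}[1]{\|#1\|_{\rm F}}

\title{Minimax rates for multiple sparse changepoints on an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-variate Gaussian vector is observed at each vertex of a weighted graph. We test whether the mean is constant against the alternative that it changes across edges of total weight at most $K$, in $s$ coordinates on average. We determine the minimax testing rate, up to universal constants, for every connected graph and all $p$, $s$ and $K$. The graph enters only through two counts: how many disjoint sets of small boundary it contains, and how many dyadic sizes such a set can have. For one change on a path we recover the rate of Liu, Gao and Samworth, whose iterated logarithm comes from the second count. For several changes on a path we obtain the exact rate, including the regime in which no change is detectable by itself. On general graphs, earlier bounds could differ by a power of the number of vertices even for $p=1$. Our reduction also gives the minimax estimation risk on every graph, up to constants and an additive logarithmic term.
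\end{abstract}

\section{Introduction}

Classical changepoint theory concerns one data stream and one change. Modern applications depart from this in three ways. Many streams are recorded together and only a few of them change; there are many changes; and the observations are often indexed by an image or a network instead of by time. Liu, Gao and Samworth (2021) settled the testing problem in the presence of the first feature, by finding the exact rate for a single sparse change in a high-dimensional sequence. Here we treat all three features together, with the same precision.

Let $G$ be a connected graph on a set $V$ of $n\ge2$ vertices, with edge weights $w_e>0$. We observe independent vectors
\begin{equation}\label{model}
X_v\sim N_p(\theta_v,I_p),\qquad v\in V.
\end{equation}
The null hypothesis is that $\theta_v$ does not depend on $v$. Under the alternative, the edges across which the mean changes have total weight at most $K$, their weighted number of changed coordinates is at most $sK$, and $\theta$ is at Frobenius distance at least $\rho$ from the null.

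Write $\delta(B)$ for the total weight of the edges leaving a set $B\subseteq V$. Two quantities describe the graph:
\begin{itemize}
\item $M(\tau)$ is the largest number of pairwise disjoint sets $B\ne\emptyset,V$ with $\delta(B)\le\tau$;
\item $L(\tau)$ is the number of integers $\ell\ge0$ for which some $B$ with $\delta(B)\le\tau$ and $|B|\le n/2$ has $2^\ell\le|B|<2^{\ell+1}$.
\end{itemize}
Put
\[
r(s,x):=s\log\Bigl(1+\frac{\sqrt{px}}{s}\Bigr)+x .
\]
Our main result, Theorem~\ref{main}, is that the minimax testing rate satisfies
\begin{equation}\label{rate}
\rho_G^*(p,K,s)^2\asymp\max_{m\in\mathbb N}\ m\,r\biggl(s,\log\Bigl(1+\frac{M(K/m)}{m^2}\Bigr)\biggr)+r\bigl(s,\log(1+L(K))\bigr).
\end{equation}
There is no condition on the degrees, weights or geometry of $G$, and the constants are universal. Thus, although a graph can have exponentially many small cuts that overlap in complicated ways, only two things make detection hard. The signal can be scattered over a few of many disjoint sets, or it can sit on one set of unknown size.

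For $K\ge2$ changes in a sequence of length $n$, \eqref{rate} becomes $K\,r\bigl(s,\log(1+n/K^2)\bigr)$. The same formula, with $K$ divided by the degree, holds on lattices, hypercubes and complete graphs (Corollary~\ref{regular}). In Section~\ref{sec:est} we turn to estimation of $\theta$ on an arbitrary graph.

For sequences, the theory of multiple changepoints has concentrated on finding each change that is strong enough to be seen alone. Optimal conditions for this are due to Verzelen et al.\ (2023) when $p=1$ and to Pilliat, Carpentier and Verzelen (2023) in high dimensions. See also Chan and Walther (2015), Wang and Samworth (2018) and Maeng, Wang and Fryzlewicz (2026), and Li et al.\ (2023) for heavy tails. Our alternative constrains only the total signal, which may be spread over many weak changes. For graphs and $p=1$, Arias-Castro, Cand\`es and Durand (2011) analysed scans over geometric classes of clusters, and Sharpnack, Rinaldo and Singh (2013) proposed a spectral scan. The closest work is that of Sharpnack, Krishnamurthy and Singh (2013), who considered a bounded number of cut edges on a general unweighted graph. Their lower bound has order $(K/d_{\max})\wedge\sqrt n$, where $d_{\max}$ is the maximum degree. Their upper bound is $K$ times the largest effective resistance of an edge, times logarithmic factors. The two agree up to logarithms on edge-transitive regular graphs and some geometric graphs, but can differ by a power of $n$ in general.

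Several ingredients of our proof are borrowed. Sharpnack, Krishnamurthy and Singh built wavelets on a random spanning tree, and Padilla et al.\ (2018) used depth-first search to reduce a graph to a path. The partitions in Lemma~\ref{order} are the strong components of Bencz\'ur and Karger (2015). Counting cuts through tree packings is an idea of Karger (2000), and the uncrossing in Lemma~\ref{chains} is standard in graph connectivity (Nagamochi and Ibaraki, 2008). Our basis is an unbalanced Haar basis (Girardi and Sweldens, 1997), and Lemma~\ref{haar} is a relative of the classical comparison between free-knot splines and wavelets (DeVore, 1998). Truncated chi-squared statistics come from Collier, Comminges and Tsybakov (2017), and the multiscale prior follows Liu, Gao and Samworth (2021).

Proofs are in Section~\ref{sec:proofs}, with auxiliary lemmas in the appendix. We write $[d]:=\{1,\dots,d\}$, and $\|\cdot\|$, $\fn{\cdot}$ and $\|\cdot\|_0$ for the Euclidean norm, the Frobenius norm and the number of non-zero entries. We regard $X$ and $\theta$ as matrices in $\R^{p\times V}$. The average of $\theta_v$ over $v\in H$ is $\bar\theta_H$, and $\bar\theta$ is the matrix with all columns equal to $\bar\theta_V$. The subgraph induced on $H$ is $G[H]$. The notation $a\lesssim b$ means $a\le Cb$ for a universal constant $C$, unless stated otherwise, and $a\asymp b$ means $a\lesssim b\lesssim a$. Finally, $\bar s:=s\wedge\sqrt p$.

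\section{Main results}

For real $s\in[1,p]$ and $K>0$, let
\[
\Theta(K,s):=\Bigl\{\theta\in\R^{p\times V}:\ \sum_{e=uv}w_e\mathbf 1_{\{\theta_u\ne\theta_v\}}\le K,\ \ \sum_{e=uv}w_e\|\theta_u-\theta_v\|_0\le sK\Bigr\}.
\]
The changed coordinates may differ from edge to edge. We assume throughout that $K$ is at least the weight of a minimum cut, since otherwise $\Theta(K,s)$ contains only constant signals. Then $M(K)\ge2$ and $L(K)\ge1$. The minimax testing error is
\[
\mathcal R(\rho):=\inf_\psi\Bigl\{\sup_{\theta=\bar\theta}\E_\theta\psi+\sup_{\theta\in\Theta(K,s):\,\fn{\theta-\bar\theta}\ge\rho}\E_\theta(1-\psi)\Bigr\},
\]
where $\psi$ ranges over measurable functions of $X$ with values in $[0,1]$.

\begin{definition}
We call $\rho^*_G(p,K,s)$ the minimax rate of testing if, for each $\epsilon\in(0,1)$, there are $c,C>0$ depending only on $\epsilon$ such that $\mathcal R(\rho)\ge1-\epsilon$ for $\rho\le c\rho_G^*$ and $\mathcal R(\rho)\le\epsilon$ for $\rho\ge C\rho_G^*$.
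\end{definition}

\subsection{Special cases}

Take the unweighted path with $K=1$. A change from $\mu_1$ to $\mu_2$ at time $t_0$ has $\fn{\theta-\bar\theta}^2=t_0(n-t_0)\|\mu_1-\mu_2\|^2/n$, so this is the problem of Liu, Gao and Samworth (2021). Their rate can be written as $r(s,\log\log(8n))$. For $n=2$ it is the rate $r(s,1)$ of Collier, Comminges and Tsybakov (2017) for a sparse vector.

\subsection{Minimax detection boundary}

Define
\[
\Psi:=\max_{m\in\mathbb N}m\,r\bigl(s,\log(1+M(K/m)/m^2)\bigr),\qquad r_G^*:=\Psi+r\bigl(s,\log(1+L(K))\bigr).
\]
The maximum exists because $M(K/m)=0$ for large $m$.

\begin{thm}\label{main}
For every connected weighted graph $G$, every $p\in\mathbb N$, every $s\in[1,p]$ and every $K$ as above, the minimax rate of testing is given by $\rho_G^*(p,K,s)^2\asymp r_G^*$.
\end{thm}

On the path with $K=1$ we have $M(1)=2$ and $L(1)\asymp\log(8n)$, so the theorem contains the rate of Liu, Gao and Samworth. It also shows when their iterated logarithm arises. Since $L(K)\le\log_2 n$, the second term of $r_G^*$ is absorbed by the first as soon as $M(K)\ge\log n$. For example, on an unweighted tree with $K=1$, the count $M(1)$ is the number of leaves and the rate is $r\bigl(s,\log(M(1)+L(1))\bigr)$.

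On irregular graphs the maximising $m$ can lie strictly between the extremes. Suppose the $i$th edge of a path has weight $i^{1/\alpha}$, so that $M(\tau)\asymp\tau^\alpha\wedge n$ for $\tau\ge1$. For $p=1$ and $1\le K\le n^{(\alpha+2)/(2\alpha)}$ the rate is then $K^{\alpha/(\alpha+2)}$, with constants depending on $\alpha$.

\subsubsection{Upper bound}

We split $V$ into parts that have no cut of weight $K/4$ or less, and look separately for variation between and within the parts.

For the first task we order the vertices along a random spanning tree. Each gap in the ordering receives a level, which records how well connected the graph is there. A change at a high level uses much of the budget $K$, so such changes are few. Gaps at low levels are themselves few, because many of them would produce many disjoint sets of small boundary. At each level, a wavelet transform leaves a sparse matrix detection problem.

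Within the parts, the signal has at most seven pieces. We show that the possible pieces form only polynomially many chains in terms of $M(K)$, so one test per chain and per relevant size suffices. After preprocessing that does not involve the data, the whole procedure uses polynomially many linear contrasts of $X$. It requires knowledge of $K$ and $s$; we do not address adaptation.

\begin{proposition}\label{upper}
For each $\epsilon\in(0,1)$ there is $C>0$, depending only on $\epsilon$, such that $\mathcal R(\rho)\le\epsilon$ whenever $\rho^2\ge Cr_G^*$.
\end{proposition}

\subsubsection{Lower bound}

Each term of $r_G^*$ corresponds to one prior. Theorem~\ref{main} follows from Proposition~\ref{upper} and the next result.

\begin{proposition}\label{lower}
For each $\epsilon\in(0,1)$ there is $c>0$, depending only on $\epsilon$, such that $\mathcal R(\rho)\ge1-\epsilon$ whenever $\rho^2\le cr_G^*$.
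\end{proposition}

\subsection{Multiple changepoints in sequences and lattices}

\begin{corollary}\label{regular}
Suppose that every vertex has weighted degree at most $d$ and every cut has weight at least $d/2$. If $k:=K/d\ge1$, then
\[
\rho_G^*(p,K,s)^2\asymp k\,r\bigl(s,\log(1+n/k^2)\bigr).
\]
For the unweighted path with $2\le K\le n-1$, the rate is unchanged if every individual change is required to be $s$-sparse.
\end{corollary}

The hypothesis covers paths, cycles, grids of any dimension, hypercubes and complete graphs. On a path, a second change replaces $\log\log n$ by $\log n$. When $K\ge\sqrt n$ the rate is $Ks\log(1+\sqrt{pn}/(Ks))$. If $K\gg\sqrt{pn}$, the average signal per change at this boundary tends to zero. The changes are then detectable together, although a typical one would be undetectable even at a known location.

\section{Estimation}\label{sec:est}

Fan and Guan (2018) found the minimax risk for $p=1$ on graphs of small average degree, and for suitably reweighted classes on other graphs. The function $M$ gives an answer for all graphs and all weights. With $M_m:=M(K/m)$, let
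\[
\Phi:=\max_{m\in\mathbb N}\biggl\{ms\log\Bigl(1+\frac{p(M_m\wedge m)}{ms}\Bigr)+m\log\Bigl(1+\frac{M_m}{m}\Bigr)\biggr\}.
\]

\begin{thm}\label{est}
In the setting of Theorem~\ref{main},
\[
p+\Phi\ \lesssim\ \inf_{\hat\theta}\sup_{\theta\in\Theta(K,s)}\E_\theta\fn{\hat\theta-\theta}^2\ \lesssim\ p+\Phi+\log n .
\]
\end{thm}

The bounds match whenever $p+\Phi\gtrsim\log n$, and in particular whenever $M(K)\ge\sqrt n$. We leave the remaining regime open. It includes a single univariate change on a path, where the risk has order $\log\log(8n)$ (Gao, Han and Zhang, 2020).

\section{Proofs}\label{sec:proofs}

\subsection{Two lemmas on graphs}

A $2k$-edge-connected multigraph contains $k$ edge-disjoint spanning trees (Nash-Williams, 1961; Tutte, 1961). Scaling the weights and passing to a limit gives the following form of this theorem.
\begin{itemize}
\item[(T)] If every cut of a weighted multigraph has weight at least $\tau$, then there is a random spanning tree that contains each edge $e$ with probability at most $2w_e/\tau$.
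\end{itemize}

Given an ordering of $V$, a \emph{gap} is a pair of consecutive vertices. A set $D$ of gaps cuts $V$ into intervals, which we call $D$-\emph{segments}. Given a spanning tree, list the vertices in the order of their first visit by a depth-first tour. Associate with each gap the portion of the tour between the two first visits. Each tree edge is then associated with at most two gaps, and a function that changes at a gap changes across one of the associated edges.

\begin{lemma}\label{order}
Fix an integer $J\ge0$, and let $a_j:=2^{J-j}$ for $0\le j\le J$ and $a_{J+1}:=1$. There are a partition $\mathcal P$ of $V$ and a random ordering of $V$, with sets of gaps $D_0\subseteq\dots\subseteq D_{J+1}=\{\text{all gaps}\}$, that have the following properties.
\begin{enumerate}
\item[(i)] $|\mathcal P|\le2M(K)+1$, and for $H\in\mathcal P$ every cut of $G[H]$ has weight more than $K/4$.
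\item[(ii)] $|D_j|\le4M(K/a_j)$ for $0\le j\le J$, and every $D_J$-segment lies inside a part of $\mathcal P$.
\item[(iii)] For $\theta\in\Theta(K,s)$, let $\mu_j$ be the smallest number such that, outside $D_{j-1}$, $\theta$ changes at no more than $\mu_j$ gaps and no more than $s\mu_j$ (coordinate, gap) pairs. Then $\E\sum_{j=1}^{J+1}\mu_j/a_j\le128$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau_j:=K/(4a_j)$ for $0\le j\le J$, and $\mathcal P_{-1}:=\{V\}$. Obtain $\mathcal P_j$ from $\mathcal P_{j-1}$ by splitting a part $H$ along a cut of $G[H]$ of weight at most $\tau_j$, for as long as this is possible. Let $\mathcal P:=\mathcal P_J$, and let $\mathcal P_{J+1}$ consist of the singletons.

For $j\le J$, the edges between different parts of $\mathcal P_j$ have total weight at most $\tau_j(|\mathcal P_j|-1)$. So at least half of the parts have boundary at most $4\tau_j$, and
\begin{equation}\label{parts}
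|\mathcal P_j|-1\le2M(K/a_j).
\end{equation}
This proves (i).

The \emph{level} of an edge is the least $j$ for which $\mathcal P_j$ separates its endpoints. For $0\le j\le J+1$ and $H\in\mathcal P_{j-1}$, contract the parts of $\mathcal P_j$ in $G[H]$ and choose a spanning tree of the resulting multigraph. For $j=0$ the choice is arbitrary. For $j\ge1$ all cuts have weight more than $\tau_{j-1}$, and we choose the tree by (T). The union of these trees is a spanning tree of $G$ with $|\mathcal P_j|-1$ edges of level at most $j$. An edge $e$ of level $i\ge1$ belongs to it with probability at most $8a_{i-1}w_e/K$.

Use the depth-first ordering, and let $D_j$ be the set of gaps associated with some edge of level at most $j$. Then (ii) follows from \eqref{parts}, and from the fact that edges of level $J+1$ stay within parts of $\mathcal P$.

The number $h_j$ of changed gaps outside $D_{j-1}$ is at most twice the number of changed tree edges of level at least $j$. Since $\sum_{j=1}^i1/a_j\le4/a_{i-1}$ for $i\in[J+1]$,
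\[
\E\sum_{j=1}^{J+1}\frac{h_j}{a_j}\le\frac{64}{K}\sum_{e=uv}w_e\mathbf 1_{\{\theta_u\ne\theta_v\}}\le64 .
\]
The same argument, applied to each coordinate and summed, gives the bound $64s$ for the changed pairs. This proves (iii).
\end{proof}

\begin{lemma}\label{chains}
Suppose that every cut of $G[H]$ has weight more than $K/4$. Then
\[
\mathcal F_H:=\{B\cap H:\delta(B)\le K\}\setminus\{\emptyset,H\}
\]
is a union of at most $4M(K)^{32}$ chains under inclusion.
\end{lemma}

\begin{proof}
Checking each edge separately gives
\begin{equation}\label{posi}
\delta(B\setminus B')+\delta(B'\setminus B)\le\delta(B)+\delta(B').
\end{equation}
Hence, if $A,A'\in\mathcal F_H$ are incomparable, one of $A\setminus A'$ and $A'\setminus A$ belongs to $\mathcal F_H$. In particular, the minimal members $A_1,\dots,A_t$ of $\mathcal F_H$ are pairwise disjoint.

Let $B_i$ minimise $\delta(B)$ subject to $B\cap H=A_i$, and be inclusion-minimal among the minimisers. For $i\ne l$ we have $(B_i\setminus B_l)\cap H=A_i$, and likewise with $i$ and $l$ exchanged. So \eqref{posi} forces $B_i\setminus B_l$ to be a minimiser too, whence $B_i\cap B_l=\emptyset$. Therefore $t\le M(K)$.

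Let $T$ contain one vertex from each $A_i$, so that $T$ meets every member of $\mathcal F_H$. Two members with the same trace on $T$ are comparable, since otherwise one of their differences would lie in $\mathcal F_H$ and miss $T$. It remains to count the traces.

Fix one member $A$ for each trace, and apply (T) to $G[H]$. The expected number of tree edges leaving $A$ is at most $8$. With probability at least $1/2$, therefore, $\mathbf 1_A$ changes at most $32$ times along the depth-first ordering. So there is one ordering along which at least half of the traces change at most $32$ times. An ordered set of size $t$ has at most $2t^{32}$ subsets with this property.
\end{proof}

\subsection{Proofs of the testing results}

\begin{proof}[Proof of Proposition~\ref{upper}]
In this proof, $C$ and the constants in $\lesssim$ may depend on $\epsilon$. We construct a randomised test with Type I error at most $3\epsilon$ and Type II error at most $2\epsilon$, which suffices. It rejects when any of the tests in Steps 1--3 does. All of these use only contrasts orthogonal to the constants, so their null distributions do not depend on the common mean. We use Lemma~\ref{rprop}(a) without further comment.

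Taking $m=1$ shows that $\Psi\gtrsim\bar s\ge1$. Let $J\ge0$ be the least integer with $2^J\bar s\ge\Psi$, and apply Lemma~\ref{order}. With $x_j:=\log(1+M(K/a_j)/a_j^2)$, we have
\begin{equation}\label{lev}
a_jr(s,x_j)\le\Psi,\qquad1\le\bar sa_j\lesssim2^{-j}\Psi,\qquad0\le j\le J.
\end{equation}
Fix $\theta\in\Theta(K,s)$, and write
\[
\Delta:=\fn{\theta-\bar\theta}^2=\Delta_{\rm b}+\Delta_{\rm w},\qquad\Delta_{\rm b}:=\sum_{H\in\mathcal P}|H|\,\|\bar\theta_H-\bar\theta_V\|^2 .
\]
Let $\Pi_D$ be the orthogonal projection that averages over $D$-segments, and put $D_{-1}:=\emptyset$ and $\Delta_j:=\fn{\theta(\Pi_{D_j}-\Pi_{D_{j-1}})}^2$. By Lemma~\ref{order}(ii), $\sum_{j=0}^J\Delta_j\ge\Delta_{\rm b}$. We condition on the ordering, and omit any test whose subspace is trivial.

\smallskip\noindent\emph{Step 1: the lowest level.}
We have $r(\bar s,x_0)\le\Psi/a_0\le\bar s$, so $px_0\le3\bar s^2$ and in particular $x_0\le3$. Therefore
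\[
p|D_0|\le4pa_0^2(e^{x_0}-1)\lesssim\bar s^2a_0^2\lesssim\Psi^2 .
\]
Apply Lemma~\ref{sparse} with $\sigma=d=p|D_0|$ to the coordinates of $X(\Pi_{D_0}-\Pi_\emptyset)$ in an orthonormal basis. This gives a test of size at most $\epsilon$, with Type II error at most $\epsilon$ when $\Delta_0\ge C\Psi$.

\smallskip\noindent\emph{Step 2: the levels $j\in[J]$.}
Put $z_j:=j\wedge(J+1-j)$, $y_j:=z_j+\log(3/\epsilon)$ and $m_j:=A_0a_j$. Since $a_j\ge2^{z_j-1}$, we can choose $A_0\ge128/\epsilon$, depending only on $\epsilon$, so that $y_j\le2^{-z_j/2}m_j$ for all $j$. By Markov's inequality, the ordering satisfies
\begin{equation}\label{budget}
\sum_{j=1}^J\mu_j/m_j\le1
\end{equation}
with probability at least $1-\epsilon$.

Let $\phi_1,\dots,\phi_N$ be the basis of Lemma~\ref{haar} for $D_{j-1}\subseteq D_j$. The matrix $Y:=(X\phi_1,\dots,X\phi_N)$ has independent Gaussian entries of unit variance, and its mean $\xi$ has $\fn\xi^2=\Delta_j$. Suppose that $\mu_j\le m$. By Lemma~\ref{haar} applied to $\theta$, at most $C_0m$ columns of $\xi$ carry three quarters of $\Delta_j$. By the same lemma applied to each row, at most $C_0ms$ entries do so too. Hence half of $\Delta_j$ is carried by at most $C_0ms$ entries that lie in at most $C_0m$ columns.

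For each integer $0\le i\le z_j/2$, set $m:=2^{-i}m_j$ and run the test of Lemma~\ref{double} on $Y$ with parameters $C_0m$ and $y_j$. The total size of these tests is at most $\sum_j(z_j/2+1)e^{-y_j}\le\epsilon$. Since $N\le4M(K/a_j)$, we have $Ny_j/m^2\le4^iy_j\,M(K/a_j)/a_j^2$. By Lemma~\ref{rprop}(b) and \eqref{lev},
\begin{align*}
m\,r\bigl(s,\log(1+Ny_j/m^2)\bigr)+y_j
&\lesssim2^{-i}a_j\bigl\{r(s,x_j)+\bar s(1+i+\log y_j)\bigr\}+z_j\\
&\lesssim(2^{-i}+z_j2^{-z_j})\Psi .
\end{align*}

Assume \eqref{budget}, and take the largest $i\le z_j/2$ with $\mu_j\le2^{-i}m_j$. Then $2^{-i}\le2\mu_j/m_j+2\cdot2^{-z_j/2}$. So the corresponding test has Type II error at most $\epsilon$ if
\[
\Delta_j\ge C\bigl(\mu_j/m_j+2^{-z_j/2}\bigr)\Psi .
\]
The right-hand sides sum over $j$ to at most a constant times $\Psi$. Thus, if $\Delta_{\rm b}$ exceeds a large enough multiple of $\Psi$, either this inequality holds for some $j$ or Step 1 applies. The Type II error is then at most $2\epsilon$, including the failure of \eqref{budget}.

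\smallskip\noindent\emph{Step 3: within the parts.}
It remains to treat the case $\Delta_{\rm b}<\Delta/100$. Call $\ell$ \emph{occupied} if it is counted by $L(K)$. Let $\Lambda$ consist of the integers $\ell\ge0$ such that either one of $\ell,\dots,\ell+4$ is occupied, or $2^\ell\le n<2^{\ell+6}$. Then $|\Lambda|\le5L(K)+6$.

For each $H\in\mathcal P$, each chain of Lemma~\ref{chains} and each $\ell\in\Lambda$, select the smallest member $A'$ of the chain with $2^\ell\le|A'|<2^{\ell+1}$, if there is one. Let $g_{H,A'}$ be the unit vector in the direction of $\mathbf 1_{A'}-(|A'|/|H|)\mathbf 1_H$. The number $N_*$ of these vectors is at most $4(2M(K)+1)M(K)^{32}|\Lambda|$. Apply Lemma~\ref{sparse} to each $Xg_{H,A'}\in\R^p$, with $\sigma=4s$ and $y=1+\log(N_*/\epsilon)$. The total size is at most $\epsilon$. Moreover, $y\lesssim\log(1+M(K))+\log(1+L(K))$, so $r(4s,y)\lesssim r_G^*$. It therefore suffices to find a selected vector $g$ with
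\begin{equation}\label{goal}
\|\theta g\|_0\le4s,\qquad\|\theta g\|^2\ge\Delta/16 .
\end{equation}

If $\theta$ takes $q\ge2$ values on a part $H$, then the changed edges in $G[H]$ have weight more than $qK/8$. So the parts on which $\theta$ is not constant split into at most seven pieces in all, on each of which $\theta$ is constant. Since $\Delta_{\rm w}\ge0.99\Delta$, there are a part $H$ and a level set $B=\{v:\theta_v=b\}$ such that $A:=B\cap H$ satisfies
\[
|A|\,\|b-\bar\theta_H\|^2\ge\Delta/8 .
\]
We have $\delta(B)\le K$, so $A\in\mathcal F_H$. Also $|A|\,\|\bar\theta_H-\bar\theta_V\|^2\le\Delta/100$, and the triangle inequality gives $|A|\,\|b-\bar\theta_V\|^2\ge\Delta/16$. On the other hand, $|B|\,\|b-\bar\theta_V\|^2\le\Delta$. Hence $|A|\le|B|\le16|A|$.

It follows that $\lfloor\log_2|A|\rfloor\in\Lambda$, by the first clause in the definition of $\Lambda$ if $|B|\le n/2$ and by the second otherwise. So we selected some $A'\subseteq A$ with $|A'|\ge|A|/2$. The vector $\theta g_{H,A'}$ is a multiple of $b-\bar\theta_H$, and its squared norm is at least $|A'|\,\|b-\bar\theta_H\|^2\ge\Delta/16$. Finally, each coordinate that is not constant on $H$ uses more than $K/4$ of the budget $sK$, so there are fewer than $4s$ such coordinates. This proves \eqref{goal}.
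\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $\theta,\theta'$ be independent draws from a prior on the alternative. The chi-squared divergence of the resulting mixture from $\Prob_0$ is $\E e^{\langle\theta,\theta'\rangle}-1$ (Ingster and Suslina, 2003). So, if $\E e^{\langle\theta,\theta'\rangle}\le e^\eta$, then $\mathcal R(\rho)\ge1-\frac12(e^\eta-1)^{1/2}$. We take $\eta\in(0,1)$ small in terms of $\epsilon$. Our signals are supported on at most $n/2$ vertices, so they satisfy $\fn{\theta-\bar\theta}^2\ge\fn\theta^2/2$.

For any $\sigma\ge1$ and $z>0$, there is a random vector $u\in\R^p$ such that, with $u'$ an independent copy,
\begin{equation}\label{uprior}
\|u\|_0\le\sigma,\qquad\|u\|^2\gtrsim r(\sigma,z),\qquad\E e^{\langle u,u'\rangle}\le e^z .
\end{equation}
To see this, let $k:=p\wedge\lfloor\sigma\rfloor$ and form $k$ disjoint groups of $\lfloor p/k\rfloor$ coordinates. Independently in each group, put the value $\beta$, with a random sign, at a uniformly random position. Here $\cosh\beta^2=1+pz/(2k^2)$. Then
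\[
\E e^{\langle u,u'\rangle}=\Bigl(1+\frac{\cosh\beta^2-1}{\lfloor p/k\rfloor}\Bigr)^k\le e^z,\qquad\|u\|^2=k\beta^2\ge k\log(1+\sqrt{pz}/k).
\]
If the last quantity is less than $z$, use instead the deterministic vector $(\sqrt z,0,\dots,0)$. Lemma~\ref{rprop}(c) now gives \eqref{uprior}.

\smallskip\noindent\emph{The first term.}
Fix $m$ with $M:=M(K/m)\ge2$; the other values of $m$ contribute zero. Among $M$ disjoint sets of boundary at most $K/m$, keep the $M':=\lfloor M/2\rfloor$ smallest. From these, form $q:=m\wedge M'$ groups of $g:=\lfloor M'/q\rfloor\ge M/(6q)$ sets each. Independently in each group, choose a set $A$ uniformly and put $\theta_v:=u/\sqrt{|A|}$ on $A$, where $u$ is drawn as in \eqref{uprior} with $\sigma=ms/q$ and $z=\log(1+\eta g/q)$. Set $\theta_v:=0$ elsewhere. Then $\theta\in\Theta(K,s)$ and
\[
\E e^{\langle\theta,\theta'\rangle}\le\Bigl(1+\frac{e^z-1}{g}\Bigr)^q\le e^\eta,\qquad\fn\theta^2\gtrsim\eta\,q\,r\bigl(ms/q,\log(1+M/q^2)\bigr).
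\]
If $q=m$, this is $\eta$ times the $m$th term of $\Psi$. If $q=M'<m$, then $\log(1+M/q^2)\asymp1/q$, so
\[
\fn\theta^2\gtrsim\eta\bigl\{ms\log\bigl(1+\sqrt{pM}/(ms)\bigr)+1\bigr\}.
\]
This again dominates a constant multiple of $\eta$ times the $m$th term, because $\log(1+M/m^2)\le M/m^2$ and $M\lesssim m$.

\smallskip\noindent\emph{The second term.}
Let $L:=L(K)$, and choose sets $B_1,\dots,B_L$ that witness the occupied values of $\ell$, in increasing order. Put $c_{il}:=|B_i\cap B_l|/\sqrt{|B_i||B_l|}$. Then $c_{il}\le2^{-(|i-l|-1)/2}$ for $i\ne l$, so $\sum_lc_{il}\le8$. Choose $i$ uniformly and let $\theta:=u\mathbf 1_{B_i}^T/\sqrt{|B_i|}$, with $u$ as in \eqref{uprior} for $\sigma=s$ and $z=\log(1+\eta L/8)$. Then $\theta\in\Theta(K,s)$ and $\fn\theta^2\gtrsim\eta\,r(s,\log(1+L))$. By Jensen's inequality and convexity,
\[
\E e^{\langle\theta,\theta'\rangle}\le\frac1{L^2}\sum_{i,l}e^{c_{il}z}\le1+\frac{8(e^z-1)}{L}=1+\eta .\qedhere
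\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{regular}]
We have $M(K/m)=n$ for $m\le k$, and $M(K/m)=0$ for $m>2k$. For real $t\ge1$, let $x(t):=\log(1+n/t^2)$ and $F(t):=t\,r(s,x(t))$. Changing $t$ by a factor of at most $2$ changes $F(t)$ by a bounded factor. Also $r(s,\log(1+L(K)))\le F(1)$. So it suffices to show that $F(t)\lesssim F(k)$ for $1\le t\le k$.

The first summand of $F(t)$, namely $ts\log\bigl(1+\sqrt{pt^2x(t)}/(ts)\bigr)$, is increasing in $t$. The second is $tx(t)$. If $k\le\sqrt n$, then $tx(t)\le kx(k)+2t\log(k/t)\lesssim kx(k)$. If $k>\sqrt n$, then $tx(t)\le\sqrt n$, which is at most a constant times the first summand of $F(k)$.

For the last assertion only the lower bound needs proof. Use the first prior above with $m=\lfloor K/2\rfloor$, and with the $\lfloor n/2\rfloor$ even time points as the retained sets. These are not adjacent and $q=m$, so every change is $s$-sparse.
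\end{proof}

\subsection{Proof of the estimation result}

\begin{proof}[Proof of Theorem~\ref{est}]
We use two results of Birg\'e and Massart (2001) for the Gaussian sequence model with unit variance. First, the minimax risk over $k$-sparse vectors in $\R^d$ has order $k\log(ed/k)$ for $1\le k\le d$. Second, given subspaces $S_F$ and weights $x_F\ge0$, penalised least squares has risk at most a universal constant times
\begin{equation}\label{BM}
\dim S_F+x_F+\log\Bigl(e+\sum_{F'}e^{-x_{F'}}\Bigr)
\end{equation}
at every $\theta\in S_F$.

For the lower bound, constant signals give the term $p$. Fix $m$ with $M_m\ge2$, take $M_m$ disjoint sets of boundary at most $K/m$, and put $q:=M_m\wedge m$ and $k:=p\wedge\lfloor ms/q\rfloor$. Placing arbitrary $k$-sparse vectors on $q$ fixed sets gives $q$ independent problems, with total risk of order $qk\log(ep/k)$. Using one coordinate on an arbitrary choice of $q$ sets gives risk of order $q\log(eM_m/q)$. These dominate the two summands in the $m$th term of $\Phi$, up to constants.

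For the upper bound, note that $\Phi\ge s\log(1+p/s)\ge s\log2$. Apply Lemma~\ref{order} with the least $J$ for which $sa_0\ge3\Phi$, so that $sa_0\le6\Phi$. The term $m=a_0$ of $\Phi$ gives $p(M_{a_0}\wedge a_0)\le a_0s/2$. Hence $M_{a_0}<a_0$ and $p|D_0|\lesssim\Phi$.

Let $F$ be a set of (coordinate, gap) pairs with gaps outside $D_0$. Let $S_F$ be the space of signals whose changes outside $D_0$ all lie in $F$, so that $\dim S_F=p(|D_0|+1)+|F|$. For $j\in[J+1]$, put $N_j:=|D_j\setminus D_{j-1}|$ and
\[
\omega_j:=s+\log(1+N_j/a_j),\qquad\nu_j:=\log\Bigl(1+\frac{p(N_j\wedge a_j)}{a_js}\Bigr).
\]
Define $x_F$ by charging $\omega_j$ for each gap of $D_j\setminus D_{j-1}$ that occurs in $F$, and $\nu_j$ for each pair of $F$ at such a gap. Then
\[
\log\sum_Fe^{-x_F}\le\sum_jN_j\log\bigl(1+e^{-\omega_j}\exp(pe^{-\nu_j})\bigr)\le\sum_j2a_js\lesssim\Phi .
\]
Indeed, the $j$th summand is at most $a_j$ if $N_j\ge a_j$, and at most $N_j+a_js$ otherwise.

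If $F$ is the set of changes of $\theta$ outside $D_0$, then
\[
|F|+x_F\le\sum_{j=1}^{J+1}\mu_j\{\omega_j+s(1+\nu_j)\}.
\]
For $j\le J$ we have $N_j\le4M_{a_j}$, so $a_j\{\omega_j+s(1+\nu_j)\}\lesssim\Phi$. For $j=J+1$ the same quantity is $\lesssim\Phi+\log n$. Now average \eqref{BM} over the ordering and use Lemma~\ref{order}(iii).
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{rprop}
\begin{enumerate}
\item[(a)] The function $r$ is increasing in both arguments and subadditive in $x$. For $c\ge1$, both $r(cs,x)$ and $r(s,cx)$ are at most $c\,r(s,x)$.
\item[(b)] For $\kappa,s\ge1$ and $v\ge0$, we have $r(s,\log(1+\kappa v))\le r(s,\log(1+v))+2\bar s(1+\log\kappa)$.
\item[(c)] For $\sigma\ge1$, we have $r(\sigma,x)\asymp r(p\wedge\lfloor\sigma\rfloor,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from concavity in each argument. For (b), let $x:=\log(1+v)$, so that $\log(1+\kappa v)\le\kappa x\wedge(x+\log\kappa)$. If $s\le\sqrt p$, use the first bound inside the logarithm and the second in the linear term. If $s>\sqrt p$, use subadditivity and $r(s,\log\kappa)\le\sqrt{p\log\kappa}+\log\kappa$. For (c), use (a) together with $r(\sigma,x)\le\sqrt{px}+x\lesssim r(p,x)$.
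\end{proof}

\begin{lemma}\label{haar}
Let $D\subseteq D'$ be sets of gaps of an ordered set $V$, and let $N:=|D'\setminus D|$. The range of $\Pi_{D'}-\Pi_D$ has an orthonormal basis $\phi_1,\dots,\phi_N$ with the following property. If $f\in\R^{q\times V}$, for any $q$, changes at no more than $h$ gaps outside $D$, then at most $C_0h$ of the terms carry three quarters of $\sum_i\|f\phi_i\|^2$. Here $C_0\ge1$ is universal.
\end{lemma}

\begin{proof}
Call the $D'$-segments \emph{cells}. We build a forest whose roots are the $D$-segments. A node $I$ that consists of at least two cells contains a cell with at most $|I|/2$ vertices of $I$ on each side of it. The children of $I$ are this cell and the non-empty parts to its left and right. The functions on $I$ that are constant on its children and sum to zero form a space of dimension at most $2$. These spaces are orthogonal and span the range of $\Pi_{D'}-\Pi_D$. Choose an orthonormal basis of each, and let $e(I)$ be the squared norm of the projection of $f$ onto the space of $I$.

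Replace $f$ by $f\Pi_{D'}$. This preserves the coefficients, and each change gives rise to at most two, so there are now at most $2h$ changes outside $D$. Call a node \emph{active} if $f$ is not constant on it; other nodes have $e(I)=0$. Call an active node \emph{special} if a change lies between two of its children, or if it has two active children. There are at most $4h$ special nodes. The remaining active nodes form at most $4h$ chains $I_0\supset\dots\supset I_{t-1}$, each followed by a special node $I_t$ that contains all the changes in $I_0$. It suffices to show that a bounded number of nodes in each chain carry three quarters of $W:=\sum_{i<t}e(I_i)$.

Write $n_i:=|I_i|$ and $O_i:=I_i\setminus I_{i+1}$. Then $n_{i+1}\le n_i/2$, and $O_i$ lies on one side of $I_t$. On $I_0$, the function $f$ equals a constant $\alpha$ on the side of $I_t$ that contains $O_0$, and a constant $\beta$ on the other side. Let $\gamma$ be the average of $f$ on $I_t$, and let $v_i\in\{\alpha,\beta\}$ be its value on $O_i$. Then
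\begin{equation}\label{ei}
\tfrac12n_{i+1}\|v_i-\bar f_{I_{i+1}}\|^2\le e(I_i)\le n_{i+1}\|v_i-\bar f_{I_{i+1}}\|^2 .
\end{equation}
Let $i_*\ge1$ be the first index for which $O_i$ lies on the other side, with $i_*:=t$ if there is none.

For $i<i_*$, the sum of $f-\alpha$ over $I_{i+1}$ does not depend on $i$. So \eqref{ei} gives
\[
e(I_i)\le2\frac{n_{i_*}}{n_{i+1}}\,e(I_{i_*-1})\le4\cdot2^{-(i_*-i)}W .
\]
For $i_*\le i<t$, we have $\|v_i-\bar f_{I_{i+1}}\|\le\|\alpha-\beta\|+(n_t/n_{i+1})\|\gamma-\alpha\|$. Now $W$ is the centred sum of squares over $I_0$ of the function obtained by replacing $f$ with $\gamma$ on $I_t$. Comparing $O_0$ with $O_{i_*}$ and with $I_t$ gives
\[
W\ge n_{i_*}\|\alpha-\beta\|^2/4,\qquad W\ge n_t\|\gamma-\alpha\|^2/2 .
\]
In both ranges of $i$, therefore,
\[
e(I_i)\le8\bigl(2^{-|i-i_*|}+2^{-(t-i)}\bigr)W .
\]
The indices at distance at least $9$ from both $i_*$ and $t$ contribute at most $24\cdot2^{-8}W<W/4$.
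\end{proof}

In the last three lemmas, $\epsilon\in(0,1)$ is fixed and $C$ depends only on $\epsilon$.

\begin{lemma}\label{agg}
Let $W_1,\dots,W_d\ge0$ be independent, and suppose that $\Prob(W_i>t)\le2e^{-t}$ for all $t\ge0$ under the null. For $\sigma,y\ge1$, put $a:=\log(1+dy/\sigma^2)$ and $T:=\sum_i(W_i-a)_+$. The test that rejects when $T>\E_0T+3\sigma+y$ has size at most $e^{-y}$. Its Type II error is at most $\epsilon$ if the $W_i$ have their null laws outside a set $S$ with $|S|\le\sigma$, and
\[
\Prob\Bigl(\sum_{i\in S}W_i\ge C\{\sigma(1+a)+y\}\Bigr)\ge1-\epsilon/2 .
\]
\end{lemma}

\begin{proof}
Under the null, $\E(W_i-a)_+^k\le2e^{-a}k!$ for $k\ge1$. Bernstein's inequality (Boucheron, Lugosi and Massart, 2013, Theorem 2.10) gives $\Prob(T-\E_0T\ge\sqrt{2vy}+y)\le e^{-y}$ with $v:=4de^{-a}\le4\sigma^2/y$. This bounds the size. Under the alternative, the terms outside $S$ have total mean at least $\E_0T-2\sigma$ and variance at most $4\sigma^2$. The terms in $S$ sum to at least $\sum_{i\in S}W_i-\sigma a$. Chebyshev's inequality completes the proof.
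\end{proof}

For $Y\sim N(\xi,I)$, call a test \emph{monotone} if it is non-decreasing in each $|Y_i|$. The power of such a test cannot increase when entries of $\xi$ are set to zero. The next lemma is essentially known (Collier, Comminges and Tsybakov, 2017; Liu, Gao and Samworth, 2021); we need a monotone version.

\begin{lemma}\label{sparse}
Let $Y\sim N_d(\xi,I_d)$ and $\sigma,y\ge1$. There is a monotone test of $\xi=0$ with size at most $e^{-y}$, whose Type II error is at most $\epsilon$ whenever some set $S$ with $|S|\le\sigma$ satisfies
\[
\sum_{i\in S}\xi_i^2\ge C\bigl\{\sigma\log(1+\sqrt{dy}/\sigma)+y\bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume that $\xi$ vanishes outside $S$. If $dy\le\sigma^2$, reject when $\|Y\|^2>d+2\sqrt{dy}+2y$. This has size at most $e^{-y}$ (Laurent and Massart, 2000, Lemma 1). Since $\|Y\|^2$ has mean $d+\|\xi\|^2$ and variance $2d+4\|\xi\|^2$, Chebyshev's inequality gives the power. If $dy>\sigma^2$, apply Lemma~\ref{agg} with $W_i:=Y_i^2/2$, noting that $\sum_{i\in S}Y_i^2\ge\langle Y,\xi\rangle^2/\|\xi\|^2$.
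\end{proof}

\begin{lemma}\label{double}
Let $Y\in\R^{p\times N}$ have independent $N(\xi_{li},1)$ entries. Let $s\ge1$ and $1\le y\le m$, and put $x:=\log(1+Ny/m^2)$. There is a test of $\xi=0$ with size at most $e^{-y}$ and the following property. Its Type II error is at most $\epsilon$ whenever some set of at most $ms$ entries, lying in at most $m$ columns, has $\sum\xi_{li}^2\ge C\{m\,r(s,x)+y\}$.
\end{lemma}

\begin{proof}
Our tests are monotone, so we may assume that $\xi$ vanishes outside the given set. If $Ny\le m^2$, then $Ny/m^2\le2x$, and Lemma~\ref{sparse} with $d=pN$ and $\sigma=ms$ suffices.

Otherwise $x\ge\log2$. For each column $i$ and each integer $k\ge1$, apply Lemma~\ref{sparse} with sparsity $ks$, size $e^{-k(1+x)}$ and Type II error $\epsilon/4$. Writing $\xi_i$ for the $i$th column, this test succeeds if $\|\xi_i\|_0\le ks$ and $\|\xi_i\|^2\ge kU$, where $U:=C\,r(s,x)$. Let $\hat k_i$ be the largest $k$ for which it rejects, or $0$ if there is none, and put $W_i:=(1+x)\hat k_i$. Under the null, $\Prob(W_i>t)\le2e^{-t}$. We use the test of Lemma~\ref{agg} with $d=N$ and $\sigma=m$, so that $a=x$.

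Let $k_i:=\lfloor\|\xi_i\|^2/U\rfloor$, and call a non-zero column \emph{good} if $k_i\ge\|\xi_i\|_0/s$. Then
\[
\sum_{i\ \rm good}k_i\ge\frac{\fn\xi^2}{U}-\sum_{i:\,\xi_i\ne0}\Bigl(1+\frac{\|\xi_i\|_0}{s}\Bigr)\ge\frac{\fn\xi^2}{U}-2m .
\]
For each good column, $\hat k_i\ge k_i$ with probability at least $1-\epsilon/4$. By Markov's inequality, with probability at least $1-\epsilon/2$,
\[
\sum_{i:\,\xi_i\ne0}W_i\ge\tfrac12(1+x)\bigl(\fn\xi^2/U-2m\bigr).
\]
Since $y\le m$, the condition of Lemma~\ref{agg} holds once $\fn\xi^2$ is a large enough multiple of $mU$.
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arias-Castro, E., Cand\`es, E. J. and Durand, A. (2011). Detection of an anomalous cluster in a network. \emph{Ann. Statist.} 39.
\item Bencz\'ur, A. A. and Karger, D. R. (2015). Randomized approximation schemes for cuts and flows in capacitated graphs. \emph{SIAM J. Comput.} 44.
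\item Birg\'e, L. and Massart, P. (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} 3.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item Chan, H. P. and Walther, G. (2015). Optimal detection of multi-sample aligned sparse signals. \emph{Ann. Statist.} 43.
\item Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} 45.
\item DeVore, R. A. (1998). Nonlinear approximation. \emph{Acta Numerica} 7.
\item Fan, Z. and Guan, L. (2018). Approximate $\ell_0$-penalized estimation of piecewise-constant signals on graphs. \emph{Ann. Statist.} 46.
\item Gao, C., Han, F. and Zhang, C.-H. (2020). On estimation of isotonic piecewise constant signals. \emph{Ann. Statist.} 48.
\item Girardi, M. and Sweldens, W. (1997). A new class of unbalanced Haar wavelets that form an unconditional basis for $L_p$ on general measure spaces. \emph{J. Fourier Anal. Appl.} 3.
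\item Ingster, Yu. I. and Suslina, I. A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.
\item Karger, D. R. (2000). Minimum cuts in near-linear time. \emph{J. ACM} 47.
\item Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.} 28.
\item Li, M., Chen, Y., Wang, T. and Yu, Y. (2023). Robust mean change point testing in high-dimensional data with heavy tails. arXiv:2305.18987.
\item Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49. arXiv:1907.10012.
\item Maeng, H., Wang, T. and Fryzlewicz, P. (2026). High-dimensional sparsity-adaptive multiple change-point detection. arXiv:2607.20928.
\item Nagamochi, H. and Ibaraki, T. (2008). \emph{Algorithmic Aspects of Graph Connectivity}. Cambridge University Press.
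\item Nash-Williams, C. St. J. A. (1961). Edge-disjoint spanning trees of finite graphs. \emph{J. London Math. Soc.} 36.
\item Padilla, O. H. M., Sharpnack, J., Scott, J. G. and Tibshirani, R. J. (2018). The DFS fused lasso: linear-time denoising over general graphs. \emph{J. Mach. Learn. Res.} 18.
\item Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal multiple change-point detection for high-dimensional data. \emph{Electron. J. Stat.} 17.
\item Sharpnack, J., Krishnamurthy, A. and Singh, A. (2013). Detecting activations over graphs using spanning tree wavelet bases. \emph{Proc. AISTATS}.
\item Sharpnack, J., Rinaldo, A. and Singh, A. (2013). Changepoint detection over graphs with the spectral scan statistic. \emph{Proc. AISTATS}.
\item Tutte, W. T. (1961). On the problem of decomposing a graph into $n$ connected factors. \emph{J. London Math. Soc.} 36.
\item Verzelen, N., Fromont, M., Lerasle, M. and Reynaud-Bouret, P. (2023). Optimal change-point detection and localization. \emph{Ann. Statist.} 51.
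\item Wang, T. and Samworth, R. J. (2018). High dimensional change point estimation via sparse projection. \emph{J. Roy. Statist. Soc. B} 80.
\end{list}
\end{small}

\end{document}
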